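\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\p{\mathfrak p}\def\q{\mathfrak q}
\def\fl{\mathfrak l}\def\fu{\mathfrak u}\def\fk{\mathfrak k}
\def\fd{\mathfrak d}\def\ff{\mathfrak f}\def\fa{\mathfrak a}
\def\C{\mathbb C}\def\PP{\mathbb P}\def\V{\mathcal V}\def\R{\mathcal R}
\def\lam{\lambda}\def\Lam{\Lambda}\def\al{\alpha}\def\ep{\epsilon}
\def\ot{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}

\begin{document}
\title[Poisson structures on products of flag varieties]
{Poisson structures on products of flag varieties and quasitriangular $r$-matrices}
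\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the products of flag varieties on which every holomorphic Poisson
structure is defined by a quasitriangular $r$-matrix. In dimension at least two,
they are those with no factor in an explicit list of varieties of Picard number
at most two. On these products the Poisson structures correspond bijectively to
the Lie bialgebra structures on the Lie algebra of vector fields. The primary
examples are the varieties $(G/B)^n$ with $G$ simple of rank at least three.
\end{abstract}
\maketitle

\section{Introduction and outline of the main results}

\subsection{Introduction}\label{subsec-intro}
Let $\lam$ be a left action of a Lie algebra $\g$ on a manifold. In the
terminology of J.-H. Lu and V. Mouquin \cite{LM}, a Poisson structure is
{\it defined by} a quasitriangular $r$-matrix $r\in\g\ot\g$ if it equals
$-\lam(r)$.

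Their main theorem \cite[Theorem 1.2]{LM} puts certain quotient Poisson
structures in this form. Let $Q_1,\dots,Q_n$ be closed Poisson Lie subgroups of
a connected Poisson Lie group $(G,\pi_G)$, and let $\pi_{Q_1,\dots,Q_n}$ be the
image of $\pi_G^n$ under
\[
G^n\longrightarrow G/Q_1\times\cdots\times G/Q_n,\qquad
(g_1,\dots,g_n)\longmapsto(g_1Q_1,\;g_1g_2Q_2,\;\dots,\;g_1\cdots g_nQ_n).
\]
The theorem says that $\pi_{Q_1,\dots,Q_n}$ is defined by an $r$-matrix
$r_\fd^{(n)}$ on $\fd^n$, where $\fd$ is the double of $\g$. It also says that
$\pi_{Q,\dots,Q}$ is defined by an $r$-matrix $r^{(n)}$ on $\g^n$ itself,
provided that $\pi_G$ comes from a quasitriangular $r$ with
${\rm Im}(r^\#)\subset\q$. The motivating case is a product of flag varieties.

In this paper we show that, for almost all products of flag varieties, no
hypothesis on the origin of the Poisson structure is needed: {\it every}
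holomorphic Poisson structure is defined by a quasitriangular $r$-matrix.
We also find all the exceptions.

\subsection{The main theorem}
A flag variety is a quotient $X=G/P$ of a connected complex semi-simple Lie
group by a parabolic subgroup. We always take for $G$ the identity component of
${\rm Aut}(X)$, so that $\g=H^0(X,TX)$. Then $X$ is a product of
{\it irreducible factors}. Each is given by a simple Lie algebra and the
non-empty set $\Sigma$ of simple roots outside the Levi factor, numbered as in
Bourbaki. By \cite{Dem}, our convention discards only the presentations
$(B_l,\{l\})$, $(C_l,\{1\})$ and $(G_2,\{1\})$. These varieties are a spinor
variety, a projective space and a quadric, and they appear under larger groups.

\begin{definition}\label{de-exc}
An irreducible flag variety is {\it exceptional} if, up to a diagram
automorphism, it occurs in the following table.
\[
\begin{array}{l|l||l|l}
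\g&\Sigma&\g&\Sigma\\ \hline
A_l,\ l\ge1&\{k\},\ \{1,2\},\ \{1,l\}&E_6&\{1\},\ \{2\}\\
B_l,\ l\ge2&\{k\},\ \{k,l\}\quad(k<l)&E_7&\{1\},\ \{7\}\\
C_l,\ l\ge3&\{2\},\ \{l\},\ \{1,2\},\ \{1,l\}&E_8&\{8\}\\
D_l,\ l\ge4&\{k\},\ \{l-1,l\}&F_4&\{1\},\ \{4\}\\
&&G_2&\{2\},\ \{1,2\}
\end{array}
\]
\end{definition}

Set $\R(\g)=\{\Lam\in\wedge^2\g:[\Lam,\Lam]\in(\wedge^3\g)^\g\}$. Since $\g$ is
semi-simple, the co-brackets $x\mapsto\ad_x\Lam$ identify $\R(\g)$ with the set
of Lie bialgebra structures on $\g$.

\begin{theorem}\label{th-main}
For a flag variety $X$ of dimension at least two, the following are equivalent.

1) Every holomorphic Poisson structure on $X$ is defined by a quasitriangular
$r$-matrix on $\g$.

2) The map $\Lam\mapsto-\lam(\Lam)$ is a bijection from $\R(\g)$ onto the set of
holomorphic Poisson structures on $X$.

3) No irreducible factor of $X$ is exceptional.
\end{theorem}

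The implication 2) $\Rightarrow$ 1) is formal (\S\ref{subsec-r}). We prove
3) $\Rightarrow$ 2) in \S\ref{sec-bi} and \S\ref{sec-tri}. We prove
1) $\Rightarrow$ 3) in \S\ref{sec-exotic}, by giving a counterexample for every
entry of the table. We do not classify the Poisson structures on the exceptional
varieties.

\subsection{Primary examples}
Let $G$ be simple of rank at least three. By Theorem \ref{th-main}, the Poisson
structures on $(G/B)^n$ are the same as the Lie bialgebra structures on $\g^n$,
for every $n\ge1$. This fails for every $n$ in rank two. In
\S\ref{sec-examples} we deduce that, for factorizable $r$, the structure
$-\lam(r^{(n)})$ is determined up to the order of the factors by the condition
that the diagonal action be Poisson. There we also extend the second part of
\cite[Theorem 1.2]{LM} to distinct subgroups $Q_j$ of an arbitrary connected
Poisson Lie group, with a converse.

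The work following \cite{LM} that we know of treats particular Poisson
structures or $r$-matrices. Their leaves, polyubles and groupoids are studied in
\cite{LM2,DKY,LMY,Al}, and Berenstein, Greenstein and Li \cite{BGL} enlarge the
family $r^{(n)}$. An earlier converse, under an extra hypothesis, is \cite{GSSV}:
Poisson structures on Grassmannians that are compatible with the cluster
structure come from $r$-matrices. For the classifications known in low
dimension, see \cite{Pym}.

Our proof is closest to two papers on homogeneous bundles. Vilonen and Xue
\cite{VX} compute the cohomology of low tensor powers of the bundle of Borel
subalgebras on $SL_N/B$. Their results imply Propositions \ref{pr-bi} and
\ref{pr-tri} for that variety, and \S\ref{sec-bi} follows their method. Belmans
and Smirnov \cite{BS} compute the multi-vector fields on cominuscule and adjoint
varieties, and point out that the classification of Poisson structures on
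generalized Grassmannians is open beyond dimension three.

\subsection{Notation}
Except in \S\ref{subsec-quot}, everything is holomorphic. We write
$\V^k(X)=H^0(X,\wedge^kTX)$ and $x\wedge y=x\ot y-y\ot x$. The action $\lam$
extends to $\lam:\wedge^k\g\to\V^k(X)$, which reverses the sign of the Schouten
bracket.

Let $\g$ be simple of rank $l$. Fix a Cartan subalgebra $\h$ and simple roots
$\al_1,\dots,\al_l$, and let $\theta$ be the highest root. The invariant form
with $(\theta,\theta)=2$ identifies $\h^*$ with $\h$, and tensors with
multilinear forms on $\g$. Choose root vectors with $(e_\beta,e_{-\beta})=1$. Put
$\Omega=\sum_ix_i\ot x_i$ for an orthonormal basis $\{x_i\}$, and
$\phi(x,y,z)=(x,[y,z])$. The irreducible module of highest weight $\nu$ is
$V(\nu)$, and $\nu_\al=\langle\nu,\al^\vee\rangle$. The dominant short root is
$\theta_s$, with $\theta_s=\theta$ in the simply laced case.

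The {\it degree} of a weight is the sum of its coefficients at the roots in
$\Sigma$. This grades $\g$. We take $\p=\g_{\le0}$, $\fl=\g_0$,
$\fu_+=\g_{>0}$ and $\fu_-=\g_{<0}$. Recall that $\fu_\pm$ is generated by
$\g_{\pm1}$. The orbit of $o=eP$ under $U=\exp\fu_+$ is dense in $X$.

For classical $\g$, the standard module is $V=\C^N$. Outside type $A$, its basis
vectors $v_{\pm i}$ have weights $\pm\ep_i$ and are ordered as
$v_1,v_2,\dots,v_{-2},v_{-1}$.

\section{Review on $r$-matrices, homogeneous bundles, and exterior powers}

\subsection{Quasitriangular $r$-matrices}\label{subsec-r}
For $\Lam=\sum_ia_i\ot b_i\in\wedge^2\g$ put $\Lam^\#(x)=\sum_i(a_i,x)b_i$. For
$\Xi\in\wedge\g$ one has
\begin{equation}\label{eq-sch}
[\Lam,\Xi]=\sum_ia_i\wedge\ad_{b_i}\Xi,\qquad
\tfrac12[\Lam,\Lam](x,y,z)=\sum_{\rm cyclic}(x,[\Lam^\#y,\Lam^\#z]).
\end{equation}
Let $\g=\bigoplus_j\g_j$ with each $\g_j$ simple. The quasitriangular
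$r$-matrices on $\g$ are the elements $r=\Lam+\sum_j\kappa_j\Omega_j$ with
$\Lam\in\wedge^2\g$ and $\frac12[\Lam,\Lam]=-\sum_j\kappa_j^2\phi_j$; see
\cite[\S2.3]{LM}. Their skew-symmetric parts therefore form the set $\R(\g)$.

The value of $\lam(\Xi)$ at $o$ is the image of $\Xi$ in $\wedge(\g/\p)$, that
is, the restriction of the form $\Xi$ to $\p^\perp=\fu_-$. As $\fu_-$ is an
isotropic subalgebra, $\lam(\phi_j)=0$ and likewise $\lam(\Omega_j)=0$. Hence
the Poisson structures defined by quasitriangular $r$-matrices are exactly the
elements of $\lam(\R(\g))$. In particular, 2) implies 1) in Theorem
\ref{th-main}.

\subsection{Homogeneous vector bundles}\label{subsec-bott}
Let $E$ be a $P$-module and $\mathcal E=G\times_PE$. Frobenius reciprocity and
the standard presentation of $V(\nu)$ give the following.

\begin{lemma}\label{le-frob}
For dominant $\nu$, evaluation at $o$ identifies the highest weight vectors of
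weight $\nu$ in $H^0(X,\mathcal E)$ with the vectors $\xi\in E$ of weight $\nu$
such that $e_{-\al}^{\nu_\al+1}\xi=0$ for all simple roots $\al$. In particular,
$V(\nu)$ does not occur in $\V^k(X)$ if $\deg\nu<k$.
\end{lemma}

We use two results of Bott \cite{Bott}. First, $H^q(X,TX)=0$ for $q>0$. Second,
if $V(\nu)$ occurs in $H^q(X,\mathcal E)$, then some highest weight of the
$\fl$-module $E$ has the form $w\cdot\nu=w(\nu+\rho)-\rho$, where $w$ is a Weyl
group element of length $q$.

\subsection{The modules $\wedge^2\g$ and $\wedge^3\g$}\label{subsec-wedge}
Let $\g$ be simple of rank at least two. Define equivariant maps
$d:\g\to\wedge^2\g$ and $m:\g\ot\g\to\wedge^3\g$ by
\[
dz=\sum_i[z,x_i]\ot x_i,\qquad m(x\ot y)=x\wedge dy.
\]
Then $dh=\sum_{\beta>0}\beta(h)\,e_\beta\wedge e_{-\beta}$ for $h\in\h$, and
\begin{equation}\label{eq-m}
m(W)(x,y,z)=-\sum_{\rm cyclic}W(x,[y,z]),\qquad
[\Lam,dz]=-m\bigl((1\ot\ad_z)\Lam\bigr).
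\end{equation}
We recall three facts.

1) (Kostant \cite{Ko}.) One has $\wedge^2\g=d\g\oplus K_2$ and
$\wedge^3\g=m(\g\ot\g)\oplus K_3$. The module $K_k$ is multiplicity free and has
no constituent in common with the other summand. Its highest weight lines are the
$\wedge^k\fa$, where $\fa$ runs over the $k$-dimensional abelian ideals of the
positive Borel subalgebra. Thus the highest weights of $K_2$ are the
$2\theta-\al$, with $\al$ simple and $(\al,\theta)>0$.

2) (Garland--Lepowsky \cite{GL}.) One has $\ker m=d\g$. This is the statement that
$H^2(t\g[t])$ vanishes in $t$-degree three when $\g\ne\mathfrak{sl}_2$.

3) (See the tables in \cite{OV}.) Let $\theta'$ run over the highest roots of the
irreducible components of the root system orthogonal to $\theta$. Then
\begin{equation}\label{eq-S2}
S^2\g=\C\Omega\oplus V(2\theta)\oplus\bigoplus_{\theta'}V(\theta+\theta')
\oplus V',
\end{equation}
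where $V'=V(\theta_s)$ in types $A_l$, $C_l$, $B_2$, and $V'=0$ otherwise.

It follows that $\wedge^3\g=m(S^2\g)\oplus m(K_2)\oplus K_3$ is multiplicity
free, and that $m$ is injective on $S^2\g\oplus K_2$.

\section{Bi-vector fields on flag varieties}\label{sec-bi}

In this section $X$ is irreducible. Note that a non-exceptional $X$ has $l\ge3$
and $\deg\theta\ge2$.

\begin{lemma}\label{le-inj}
If $\deg\theta\ge2$, then $\lam$ is injective on $\wedge^2\g$. If $\deg\theta=1$
and $X$ is not a projective space, its kernel is $d\g$.
\end{lemma}

\begin{proof}
The form $de_\theta$ is non-zero on $\fu_-$ if $\deg\theta\ge2$, and
$\lam(d\g)=0$ otherwise by Lemma \ref{le-frob}. The form
$e_\theta\wedge e_{\theta-\al}$ is non-zero on $\fu_-$ unless
$\deg(\theta-\al)=0$, which happens only for projective spaces.
\end{proof}

\begin{proposition}\label{pr-bi}
If $X$ is not exceptional, $\lam:\wedge^2\g\to\V^2(X)$ is bijective.
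\end{proposition}

\begin{proof}
Let $\mathcal P=G\times_P\p$. From $0\to\mathcal P\to\g\ot\mathcal O\to TX\to0$
we get $H^*(X,\mathcal P)=0$. The exact sequence
\[
0\to S^2\mathcal P\to\mathcal P\ot\g\to\wedge^2\g\ot\mathcal O\to\wedge^2TX\to0
\]
then identifies the cokernel of $\lam$ with $H^2(X,S^2\mathcal P)$.

Suppose that $V(\nu)$ occurs in the cokernel. By Lemma \ref{le-frob}, $\nu$ is a
sum of two distinct positive roots. Since $\nu$ is dominant, all its simple root
coefficients are positive. By Bott's theorem, the $\fl$-module $S^2\p$ has a
highest weight
\begin{equation}\label{eq-chi}
\chi=s_\al s_\beta\cdot\nu
=\nu-(\nu_\beta+1)\beta-\bigl(\nu_\al+1+a(\nu_\beta+1)\bigr)\al,
\end{equation}
where $\al\ne\beta$ are simple and $a=-\langle\beta,\al^\vee\rangle$. We have
$\chi_\al=-2-\nu_\al-a(\nu_\beta+1)<0$, so $\al\in\Sigma$. Moreover,
\begin{equation}\label{eq-neg}
\text{the coefficient of $\chi$ at each root in $\Sigma$ is at most $0$.}
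\end{equation}
Thus $\al\in\Sigma\subset\{\al,\beta\}$, and by symmetry $\Sigma=\{\al,\beta\}$
if $a=0$. We derive a contradiction in each type.

{\it Types $A$, $D$, $E$.} The equality $|\chi+\rho|=|\nu+\rho|$ gives
$|\chi|^2=|\nu|^2+2\,{\rm ht}(\nu-\chi)$. Here $|\nu|^2\ge2$ and $|\chi|^2\le8$,
and $|\chi|^2=8$ only if $\chi$ is twice a root. If the height is at least $3$,
it therefore equals $3$ and $\chi$ is twice a root. But then \eqref{eq-chi}
gives $\chi_\al=-3$ or $\chi_\beta=-3$, which is impossible.

So $a=\nu_\al=\nu_\beta=0$ and $\chi=\nu-\al-\beta$. By \eqref{eq-neg}, $\al$ and
$\beta$ have coefficient $1$ in $\nu$, and $\chi$ is a highest weight of
$S^2\fl$. By \eqref{eq-S2}, applied to the simple factors of $\fl$, such a weight
has square length $0$, $2$, $4$ or $8$. Hence $|\chi|^2=8$ and $|\nu|^2=4$. Being
a dominant sum of two orthogonal roots, $\nu$ equals some $\theta+\theta'$. Thus
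$\al$ and $\beta$ have coefficient $1$ in $\theta$ and $0$ in $\theta'$. Up to
diagram automorphisms this leaves only $(A_l,\{1,l\})$ and $(D_l,\{l-1,l\})$,
which are exceptional.

{\it Types $B$, $C$.} Write $\nu=\sum y_i\ep_i$, and let $\|\cdot\|$ be the sum
of the absolute values of the coordinates. Then $y_1\ge\dots\ge y_l\ge0$,
$1\le\|\nu\|\le4$ and $\|\chi\|\le4$. For $k<l$, the coefficient of $\al_k$ in a
weight is the sum of its first $k$ coordinates, and the dot action of $s_{\al_k}$
replaces $(y_k,y_{k+1})$ by $(y_{k+1}-1,y_k+1)$. In type $C$, that of $s_{\al_l}$
replaces $y_l$ by $-y_l-2$. In type $B$, since $X$ is not exceptional,
$\Sigma=\{\al,\beta\}$ and $\al_l\notin\Sigma$. There are five cases.

a) $\{\al,\beta\}=\{\al_j,\al_k\}$ with $j+2\le k<l$. Condition \eqref{eq-neg} at
$\al_k$ forces $\nu=\ep_1$, and then $\|\chi\|=5$.

b) $\{\al,\beta\}=\{\al_j,\al_l\}$ with $j+2\le l$, in type $C$. Then
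$\|\chi\|-\|\nu\|$ is $2$ if $y_{j+1}>0$ and $4$ otherwise. So
$\nu=\ep_1+\ep_2$ and $\Sigma=\{1,l\}$, which is exceptional.

c) $\al=\al_k$ and $\beta=\al_{k+1}$ with $k+1<l$. The triple
$(y_k,y_{k+1},y_{k+2})$ becomes $(y_{k+2}-2,y_k+1,y_{k+1}+1)$. As $y_{k+2}\le1$,
we get $\|\chi\|=\|\nu\|+4-2y_{k+2}\ge5$.

d) $\al=\al_k$ and $\beta=\al_{k-1}$ with $k<l$. The triple
$(y_{k-1},y_k,y_{k+1})$ becomes $(y_k-1,y_{k+1}-1,y_{k-1}+2)$. If $y_k=0$, then
$\|\chi\|\ge5$. So $y_k>0$, and $\chi$ has a coordinate at least $3$, which rules
out type $B$. If $y_{k+1}=0$, then $\|\nu\|\le2$, so $k=2$. If $y_{k+1}>0$, then
\eqref{eq-neg} gives $k=2$. Thus $\Sigma$ is $\{2\}$ or $\{1,2\}$, which is
exceptional.

e) $\{\al,\beta\}=\{\al_{l-1},\al_l\}$, in type $C$. The pair $(y_{l-1},y_l)$
becomes $(-y_l-3,y_{l-1}+1)$ or $(y_l-1,-y_{l-1}-3)$. As $l\ge3$, both give
$\|\chi\|\ge5$.

{\it Type $F_4$.} We write weights by their simple root coefficients. Since
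$|\nu|^2\le6$, the weight $\nu$ is one of
\begin{gather*}
\omega_4=1232,\qquad\omega_1=2342,\qquad\omega_3=2463,\\
2\omega_4=2464,\qquad\omega_1+\omega_4=3574,\qquad\omega_2=3684.
\end{gather*}
If $\al$ is $\al_1$ or $\al_4$, then $\beta\in\Sigma$, because $X$ is not
exceptional. Substituting in \eqref{eq-chi} and \eqref{eq-neg} leaves the
following possibilities.
\[
\begin{array}{c|cccccc}
(\al,\beta)&(\al_2,\al_1)&(\al_2,\al_1)&(\al_2,\al_3)&(\al_3,\al_2)&
(\al_3,\al_4)&(\al_1,\al_4)\\ \hline
\nu&\omega_4&\omega_1&\omega_4&\omega_4&\omega_4&\omega_4\\
\chi&0032&0042&1022&1102&1200&0230
\end{array}
\]
No coefficient is negative, so $\chi$ must be a highest weight of $S^2\fl$. The
first four are not weights of $S^2\fl$. The last two are supported on a factor of
$\fl$ of type $A_2$ or $B_2$, and are not among its highest weights in
\eqref{eq-S2}.
\end{proof}

\section{The Jacobi identity on non-exceptional flag varieties}\label{sec-tri}

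\subsection{The kernel of $\lam$ on $\wedge^3\g$}
For classical $\g$, let $M={\rm End}(V)$ in type $A$, and let $M$ be the space of
self-adjoint operators otherwise. The traceless part $M_0$ is irreducible. It is
$V(\theta_s)$ in types $A$ and $C$, and $V(2\ep_1)$ in types $B$ and $D$. The
standard polynomials
\[
\St_k(z_1,\dots,z_k)=\sum_{\tau\in S_k}{\rm sign}(\tau)\,
z_{\tau(1)}\cdots z_{\tau(k)}
\]
define equivariant maps $\St_3:\wedge^3\g\to M$ and $\St_4:\wedge^4\g\to M_0$.
For $A\in M$ define $\phi_A\in\wedge^3\g$ by
$\phi_A(x,y,z)=\tr(A\St_3(x,y,z))$. For the identity matrix, $\phi_I$ is a
non-zero multiple of $\phi$.

\begin{lemma}\label{le-span}
The values of $\St_3$ span $M$ for $\mathfrak{sl}_N$ with $N\ge3$, and for
$\mathfrak{sp}_N$ with $N\ge6$.
\end{lemma}

\begin{proof}
Since $\phi_I\ne0$, it suffices to find a non-scalar value. For diagonal $h$ one
has $\St_3(E_{12},E_{23},h)=(h_1-h_2+h_3)E_{13}$. In type $C$, the operator
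$\St_3(e_{\ep_1-\ep_l},e_{2\ep_l},e_{\ep_2-\ep_l})$ sends $v_{-2}$ to a non-zero
multiple of $v_1$, since exactly one of the six products contributes.
\end{proof}

\begin{proposition}\label{pr-tri}
Let $X$ be irreducible and not exceptional.

1) In type $A$ with $|\Sigma|=2$, and in type $C$ with $|\Sigma|=1$, the kernel
of $\lam$ on $\wedge^3\g$ is contained in $\{\phi_A:A\in M\}$.

2) In all other cases the kernel is $\C\phi$.
\end{proposition}

\begin{proof}
Call a constituent of $\wedge^3\g$ {\it visible} if it contains a form that is
non-zero on $\fu_-$. As $\wedge^3\g$ is multiplicity free, the kernel is the sum
of the constituents that are not visible.

{\it Step 1. Two criteria.} Let $W$ be a highest weight vector of $S^2\g$ or
$K_2$, of weight $\theta+\gamma$ with $\gamma$ a root. Every highest weight
vector of $\g\ot\g$ has a non-zero component in $e_\theta\ot\g$. Hence
$W(e_{-\theta},e_{-\gamma})=\pm W(e_{-\gamma},e_{-\theta})\ne0$. We claim that
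$m(W)$ is non-zero on $\fu_-$ in each of the following cases:

(i) $\deg\gamma\ge2$;

(ii) $\gamma=\theta'$ is long and of positive degree, and
$\theta=\beta_1+\beta_2$ for two long roots of positive degree.

For (i), choose $y,z\in\fu_-$ with $[y,z]=e_{-\gamma}$. Since $e_{-\theta}$ is
central in $\fu_-$, \eqref{eq-m} gives
$m(W)(e_{-\theta},y,z)=-W(e_{-\theta},e_{-\gamma})\ne0$.

For (ii), put $x=e_{-\beta_1}$, $y=e_{-\beta_2}$ and $z=e_{-\gamma}$. We may
assume that $(\beta_2,\gamma)=-(\beta_1,\gamma)$ is $0$ or $1$. If it is $0$,
then $z$ commutes with $x$ and $y$, and $m(W)(x,y,z)=-W(z,[x,y])\ne0$. If it is
$1$, then $[y,z]=0$, and $y$, $z$, $y+z$ are all conjugate to $e_\theta$. For
every such conjugate $e$ we have $e\ot e\in V(2\theta)$, so $W(e,e)=0$, and hence
$W(e,[x,e])=0$. It follows that $W(y,[z,x])=W(z,[x,y])$, and
$m(W)(x,y,z)=-2W(z,[x,y])\ne0$.

{\it Step 2. The modules $m(V(2\theta))$, $m(K_2)$ and $K_3$.} The first is
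visible by (i). Let $\al$ be simple with $(\al,\theta)>0$. If
$\deg(\theta-\al)\ge2$, then (i) applies to $V(2\theta-\al)$.

Otherwise $\deg\theta=2$ and $\al\in\Sigma$. Outside type $A$ the root $\al$ has
coefficient $2$ in $\theta$, so $\Sigma=\{\al\}$, which is exceptional. Thus, up
to symmetry, $\g=\mathfrak{sl}_N$, $\al=\al_1$, and $\Sigma=\{1,k\}$ with
$3\le k<l$. Then
\[
m(W)(E_{N2},E_{N3},E_{31})=-W(E_{N2},E_{N1})\ne0.
\]

The roots of a three-dimensional abelian ideal have the form $\theta$,
$\theta-\al$ or $\theta-\al-\beta$, with $\al$ as above and $\beta$ simple. They
all have positive degree. This is clear when $\deg(\theta-\al)\ge2$, and in the
remaining case $\beta\in\{\al_2,\al_l\}$ has degree zero. So every constituent of
$K_3$ is visible.

{\it Step 3. The modules $V(\theta+\theta')$ outside types $B$ and $D$.} In types
$A$ and $E$ we have $\deg\theta'>0$, since $X$ is not exceptional, and (ii)
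applies. In type $C$, the root $\theta'=2\ep_2$ has degree at least $2$, since
$\Sigma\not\subset\{1,l\}$. In type $F_4$, the root $\theta'=0122$ has degree at
least $2$ unless $\Sigma$ is $\{2\}$ or $\{1,2\}$. In those two cases (ii)
applies with $\theta=1100+1242$.

In the last two steps we show that a self-dual constituent is visible by giving
an equivariant map onto it that is non-zero on $\wedge^3\fu_-$. By transposition
we may test the maps below on $\fu_+$ instead.

{\it Step 4. Types $B$ and $D$.} It remains to treat $M_0$ and $\wedge^4V$. After
a diagram automorphism, $\Sigma$ contains indices $j<k<l$. Take
$x=e_{\ep_1-\ep_k}$, $y=e_{\ep_k-\ep_l}$ and $z=e_{\ep_1+\ep_l}$ in $\fu_+$. Of
the six products, only $xyz$ and $zyx$ are non-zero. The first is a multiple of
the self-adjoint matrix unit $v_{-1}\mapsto v_1$, and its adjoint is $-zyx$. So
$\St_3(x,y,z)=2xyz\ne0$, and $M_0$ is visible. In type $D_4$, triality gives the
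same conclusion for the two constituents of $\wedge^4V$.

In the other cases $\wedge^4V$ is irreducible. In type $D_l$ with $l\ge5$ and
$k=l-1$, criterion (ii) applies to $\theta'=\ep_3+\ep_4$. Otherwise identify $\g$
with $\wedge^2V$, and consider the map
$x\wedge y\wedge z\mapsto\sum_{\rm cyclic}x\,[y,z]$, with products taken in
$\wedge V$. On the elements $v_1v_{-k}$, $v_kv_{-l}$, $v_kv_l$ of $\fu_+$ its
value is a non-zero multiple of $v_1v_kv_lv_{-l}$.

{\it Step 5. The module $M_0$ in types $A$ and $C$.} In type $A$ with
$|\Sigma|\ge3$, the algebra $\fu_+$ contains matrix units
$E_{ab},E_{bc},E_{cd}$, on which $\St_3$ takes the value $E_{ad}$.

In type $C$ with $|\Sigma|\ge2$, let $j<k$ be the two largest indices in
$\Sigma$. Then $k\ge3$. If $k=l$, then $j\ge2$, and the triple in the proof of
Lemma \ref{le-span} lies in $\fu_+$. If $k<l$, we use
$e_{\ep_1-\ep_k},e_{\ep_k-\ep_l},e_{\ep_2+\ep_l}$, for which $\St_3$ again sends
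$v_{-2}$ to a non-zero multiple of $v_1$. This proves 2).

In the cases of 1), only $\C\phi$ and the constituent $M_0$ can lie in the
kernel. By Lemma \ref{le-span}, their sum is $\{\phi_A:A\in M\}$.
\end{proof}

\subsection{The equation $[\Lam,\Lam]=\phi_A$}
In the cases of Proposition \ref{pr-tri}, 1), one has $N\ge5$ in type $A$ and
$N\ge8$ in type $C$. We now show that the additional elements of the kernel are
never Schouten squares.

\begin{proposition}\label{pr-nonlinear}
Let $\g=\mathfrak{sl}_N$ with $N\ge5$, or $\g=\mathfrak{sp}_N$ with $N\ge8$. If
$[\Lam,\Lam]=\phi_A$ for some $\Lam\in\wedge^2\g$ and $A\in M$, then $A$ is
scalar.
\end{proposition}

\begin{proof}
Define $t:\g\to M_0$ by $t(x)=[\Lam^\#x,A]$. By \eqref{eq-sch}, the identity
$[\Lam,[\Lam,\Lam]]=0$ reads
\begin{equation}\label{eq-t}
\sum_{p=1}^4(-1)^{p-1}\tr\bigl(t(z_p)\St_3(z_1,\dots,\widehat{z_p},\dots,z_4)\bigr)
=0,\qquad z_p\in\g.
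\end{equation}

We first find all linear maps $t:\g\to M_0$ satisfying \eqref{eq-t}. They form a
submodule. Let $\g'$, $M'$ and $M_0'$ be the analogues of $\g$, $M$ and $M_0$ for
the middle $N-2$ basis vectors. Take $z_1=E_{1N}$ and $z_2,z_3,z_4\in\g'$. Then
$z_1z_p=z_pz_1=0$ for $p>1$, so only the first term of \eqref{eq-t} survives. By
Lemma \ref{le-span} for $\g'$, the matrix $t(E_{1N})$ is orthogonal to $M'$.
Hence $t$ annihilates the submodule of $\g\ot M_0$ generated by $E_{1N}\ot M_0'$.

In type $A$, this submodule contains $E_{1N}\ot E_{2,N-1}$. This is a traceless
tensor in $V^{\ot2}\ot(V^*)^{\ot2}$ with non-zero components of all four symmetry
types. So the submodule contains the four traceless constituents, whose complement
is $\C\oplus\g\oplus\g$. In type $C$ one has
\begin{equation}\label{eq-C}
\g\ot M_0=V(3\ep_1+\ep_2)\oplus V(2\ep_1+\ep_2+\ep_3)\oplus\g\oplus M_0,
\end{equation}
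and the traceless tensor $v_1^2\ot(v_2\wedge v_3)$ has non-zero components in the
first two summands. In both types it follows that
\[
t(x)=cx+[z,x]+ux+xu-\tfrac2N\tr(ux)I,\qquad c\in\C,\ z\in M_0,\ u\in\g,
\]
with $c=0$ in type $C$.

Expanding $\St_4$ along its first and its last factor turns \eqref{eq-t} into
\[
N\tr(z\St_4)=\tr(u\,\cdot\,)\wedge\phi_I.
\]
Evaluate this on the conjugates of the quadruples used above. The left side
vanishes, so $u$ is orthogonal to all conjugates of $E_{1N}$, and $u=0$. Next,
$\St_4(e_{\al_1},\dots,e_{\al_4})$ sends the fifth basis vector to a non-zero
multiple of the first. So the values of $\St_4$ span $M_0$, and $z=0$.

For our map $t$ we also have $c=0$, because $\ad_A$ is not surjective on
$\mathfrak{sl}_N$. Thus $\Lam\in\wedge^2\g^A$, where $\g^A$ is the centralizer of
$A$, and therefore $\phi_A\in\wedge^3\g^A$. Now
$\phi_A(x,y,\cdot)=\tr(C_{x,y}\,\cdot\,)$, where
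\[
C_{x,y}=A[x,y]+[x,y]A+xAy-yAx\in\g+\C I.
\]
Hence $[C_{x,y},A]=0$ for all $x,y\in\g$.

This last condition on $A$ defines a closed $G$-stable cone in $M$. Suppose that
it contains a non-scalar matrix. Its projectivization then has positive
dimension, so it meets the hyperplane $\PP(M_0)$, and so it contains the highest
weight line of $M_0$. For $A$ spanning that line, $A^2=0$, and one can choose $y$
with $AyA=E_{1N}$. For $x=e_{\ep_3-\ep_1}$ one has $AxA=0$. Then
\[
[C_{x,y},A]=xE_{1N}+E_{1N}x\ne0,
\]
a contradiction.
\end{proof}

\subsection{Proof of 3) $\Rightarrow$ 2) in Theorem \ref{th-main}}
Let $X=X_1\times\cdots\times X_n$ with each $X_j$ irreducible and not
exceptional. By the K\"unneth formula, $\lam$ is the direct sum of the tensor
products of the maps $\wedge^{k_j}\g_j\to\V^{k_j}(X_j)$. These maps are bijective
for $k_j\le2$, by Proposition \ref{pr-bi}. So $\lam$ is bijective on
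$\wedge^2\g$, and its kernel on $\wedge^3\g$ is the sum of its kernels on the
$\wedge^3\g_j$.

Write a Poisson structure on $X$ as $-\lam(\Lam)$, and let $\Lam_j$ be the
projection of $\Lam$ to $\wedge^2\g_j$. Since $\lam([\Lam,\Lam])=0$, we get
$[\Lam,\Lam]=\sum_j[\Lam_j,\Lam_j]$ and $\lam([\Lam_j,\Lam_j])=0$. By
Propositions \ref{pr-tri} and \ref{pr-nonlinear}, each $[\Lam_j,\Lam_j]$ is
invariant. Thus $\Lam\in\R(\g)$. \qed

\section{Poisson structures not defined by quasitriangular $r$-matrices}
\label{sec-exotic}

Call a Poisson structure {\it exotic} if it does not lie in $\lam(\R(\g))$. In
\S\ref{subsec-first}--\S\ref{subsec-herm} we construct one on every exceptional
irreducible $X\ne\PP^1$.

\subsection{Exotic structures coming from $\wedge^2\g$}\label{subsec-first}
For $H,v\in\g$ with $[H,v]=2v$, put
\[
\Lam_v=dv-\tfrac12H\wedge v,\qquad S_v=(2-\Omega)(v\ot v)\in S^2\g,
\]
where $\Omega$ acts on a tensor product of two modules in the usual way. By
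\eqref{eq-sch} and \eqref{eq-m},
\begin{equation}\label{eq-dvdv}
[dv,dv]=-m(\Omega(v\ot v)),
\end{equation}
while $[H\wedge v,dv]=-2m(v\ot v)$ and $[H\wedge v,H\wedge v]=0$. Therefore
\begin{equation}\label{eq-Lv}
[\Lam_v,\Lam_v]=m(S_v).
\end{equation}
Since $\Omega$ acts on $V(2\theta)$ by $(\theta,\theta)=2$, the tensor $S_v$ has
no component in $V(2\theta)$. The tensor $\Omega(v\ot v)$ represents the operator
$-\ad_v^2$, so $S_v\ne0$ if $\ad_v^2$ has rank at least two. In that case
$m(S_v)$ is a non-zero eigenvector of $H$ with eigenvalue $4$, and
$\Lam_v\notin\R(\g)$.

\begin{proposition}\label{pr-ex1}
There is an exotic Poisson structure in each of the following cases:

1) $(A_l,\{1,l\})$ with $l\ge2$, $(E_6,\{2\})$, $(E_7,\{1\})$, $(E_8,\{8\})$,
$(F_4,\{1\})$, $(G_2,\{2\})$;

2) $(B_l,\{k\})$ with $1<k<l$, $(D_l,\{k\})$ with $1<k<l-1$, $(D_l,\{l-1,l\})$;

3) $(A_l,\{1,2\})$ with $l\ge3$.
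\end{proposition}

\begin{proof}
By Lemma \ref{le-inj}, it suffices to find $\Lam\notin\R(\g)$ with
$\lam([\Lam,\Lam])=0$.

1) Here $\deg\nu=(\nu,\theta)$, so every highest weight in \eqref{eq-S2} other
than $2\theta$ has degree at most $2$. By Lemma \ref{le-frob}, $\lam(m(S_v))=0$.
Take $\Lam=\Lam_v$ with $v$ principal nilpotent.

2) Take $H=2\ep_1$ and $v=v_1\wedge w\in\wedge^2V=\g$, where $w$ is non-isotropic
and orthogonal to $v_{\pm1}$. Then $\ad_v^2$ has rank $N-2$. Among the summands
of \eqref{eq-S2} other than $V(2\theta)$, only $V(2\ep_1)$ has the $H$-eigenvalue
$4$. So $S_v\in V(2\ep_1)$, and $\lam(m(S_v))=0$ because $\deg(2\ep_1)=2$.

3) Take $\Lam=h\wedge E_{1N}+E_{2N}\wedge E_{3N}$, where $h\in\h$ and
$(\ep_2+\ep_3-2\ep_N)(h)=1$. Then
$[\Lam,\Lam]=-2E_{1N}\wedge E_{2N}\wedge E_{3N}$. Its image under $\lam$ is
$U$-invariant and vanishes at $o$, since $E_{3N}\in\p$. So that image is zero.
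\end{proof}

\begin{remark}
In case 2), $\Lam_v$ is the $\kappa$-Poincar\'e $r$-matrix of \cite{Za}, regarded
as a tensor on the conformal Lie algebra. It is the model for the general
definition of $\Lam_v$.\hfill$\diamond$
\end{remark}

\subsection{Exotic structures not coming from $\wedge^2\g$}

\begin{proposition}\label{pr-ex2}
There is a Poisson structure outside $\lam(\wedge^2\g)$ in each of the following
cases:

1) $(B_l,\{k,l\})$ with $k<l$, $(C_l,\{1,l\})$, $(G_2,\{1,2\})$;

2) $(C_l,\{2\})$, $(C_l,\{1,2\})$, $(F_4,\{4\})$.
\end{proposition}

\begin{proof}
We will find $\Lam\in\wedge^2\g$ and a highest weight vector $\eta\in\V^2(X)$,
whose weight $\nu$ is not a highest weight of $\wedge^2\g$, such that
$\pi=\lam(\Lam)-\eta$ vanishes at $o$. Then $\pi\notin\lam(\wedge^2\g)$, and
\[
[\pi,\pi]=-\lam([\Lam,\Lam])-2[\lam(\Lam),\eta]+[\eta,\eta]
\]
vanishes at $o$. The last term is $U$-invariant. If the first two are also
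$U$-invariant, then $[\pi,\pi]$ vanishes on the dense orbit $Uo$, and $\pi$ is
Poisson.

1) Take $\nu=\theta_s$, $v=e_{\theta_s}$, $H=\theta_s^\vee$ and $\Lam=\Lam_v$.
The image $\xi$ of $\Lam$ in $\wedge^2(\g/\p)$ equals that of $dv$. It is
non-zero because $\deg\theta_s\ge2$. For simple $\al$, the vector
$e_{-\al}^{\nu_\al+1}\xi$ is the image of $d(\ad_{e_{-\al}}^{\nu_\al+1}v)$. So it
vanishes unless $\nu-(\nu_\al+1)\al$ is a root. The only such root is
$\ep_1-\ep_l$, $2\ep_2$ or $\al_2$, in types $B$, $C$, $G_2$ respectively. It has
degree $1$, so it is not a weight of $\wedge^2(\g/\p)$. Lemma \ref{le-frob} now
gives $\eta$ with $\eta(o)=\xi$.

Write $\Lam=\sum a_i\ot b_i$. Then
$[\lam(\Lam),\eta]=-\sum\lam(a_i)\wedge b_i\eta$ is the image, under an
equivariant map, of
\[
T=\sum_ia_i\ot b_i\eta=(1-\Omega)(v\ot\eta)\in\g\ot V(\theta_s).
\]
As $(\theta,\theta_s)=1$, the tensor $T$ has no component in
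$V(\theta+\theta_s)$. The remaining constituents are $\wedge^3V$ and $V$ in type
$B$, the last three summands of \eqref{eq-C} in type $C$, and $V(2\theta_s)$ and
$V(\theta_s)$ in type $G_2$. Among these, only $V(2\theta_s)$ has the weight
$2\theta_s$. So $T$ is zero or a highest weight vector. By \eqref{eq-S2}, the
same argument applies to $S_v$. In view of \eqref{eq-Lv}, both terms are
$U$-invariant.

2) We take $\Lam\in\wedge^2\fu_+$, so that $[\lam(\Lam),\eta]=0$. In type $C$,
identify $\g$ with $S^2V$, and let
\[
\Lam=v_1v_3\wedge v_1v_2-v_2v_3\wedge v_1^2,\qquad\nu=2\ep_1+\ep_2+\ep_3.
\]
Then $\Lam$ is killed by $e_{-\al_1}^2$, by $e_{-\al_3}^2$, and by $e_{-\al_i}$
for $i>3$. Also $e_{-\al_2}\Lam$ is a multiple of $v_3^2\wedge v_1^2$, and
$v_3^2\in\p$. So Lemma \ref{le-frob} gives $\eta$. The four root vectors in
$\Lam$ commute, so $[\Lam,\Lam]=0$.

For $(F_4,\{4\})$, one has $[\fl,\fl]=\mathfrak{so}_7$ and
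$\fu_+=\g_1\oplus\g_2$. Here $\g_1$ is the spin module, with highest root $1231$,
and $\g_2$ is the vector module, whose zero weight is the root $1232$. Clifford
multiplication shows that $\g_1\wedge\g_2$ contains a spin module. Let $\Lam$ be
its highest weight vector, of weight $\nu=2463=\omega_3$. The conditions of Lemma
\ref{le-frob} hold automatically for $\al_1,\al_2,\al_3$. They hold for $\al_4$
because $\nu-\al_4=2\cdot1231$ is not a weight of $\wedge^2\g_1$, the degree two
part of $\wedge^2(\g/\p)$. Finally, $[\Lam,\Lam]\in\wedge^3\g_2$ is
$U$-invariant.
\end{proof}

\subsection{Hermitian symmetric spaces}\label{subsec-herm}
The remaining entries of the table are those with $\deg\theta=1$. For them
$\lam(d\g)=0$, and hence $\lam\circ m=0$.

\begin{lemma}\label{le-lift}
Let $\g$ be simple of rank at least two, let $h\in\h$ be real, and suppose that
$\Lam+dz\in\R(\g)$. If $\Lam$ involves only non-negative eigenvalues of $\ad_h$,
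then so does $z$.
\end{lemma}

\begin{proof}
Otherwise let $z'$ be the component of $z$ with the lowest eigenvalue. Then
$[dz',dz']=0$. Formula \eqref{eq-dvdv}, which holds for every $v\in\g$, gives
$\ad_{z'}^2=0$. So $z'=0$ by the Jacobson--Morozov theorem, a contradiction.
\end{proof}

We will use the standard element
$\Lam_0=\sum_{\beta>0}e_\beta\wedge e_{-\beta}\in\R(\g)$. It satisfies
\begin{equation}\label{eq-st}
\ad_{e_{\pm\al}}\Lam_0=e_{\pm\al}\wedge\al\qquad\text{for simple }\al.
\end{equation}

\begin{proposition}\label{pr-ex3}
If $\deg\theta=1$ and $X\ne\PP^1$, then $X$ has an exotic Poisson structure.
\end{proposition}

\begin{proof}
Suppose first that $X$ is not a projective space. By Lemma \ref{le-inj}, it
suffices to find $\Lam$ such that $[\Lam,\Lam]$ lies in the image of $m$ and no
$\Lam+dz$ lies in $\R(\g)$.

{\it Types $A$, $D$, $E_6$.} Let $\sigma$ be a diagram involution, and let $\Lam$
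be the standard element of the simple Lie algebra $\fk=\g^\sigma$. Then
$[\Lam,\Lam]$ lies in the line $(\wedge^3\fk)^\fk$. By \eqref{eq-m}, this line is
spanned by $m(W)$, where $W$ is the orthogonal sum of $2(\,,\,)$ on $\fk$ and
$-(\,,\,)$ on $\fk^\perp$.

Suppose that $\Lam'=\Lam+dz\in\R(\g)$. Lemma \ref{le-lift} with $h=\pm\rho$ gives
$z\in\h$. Let $\beta$ be a simple root with $\sigma\beta\ne\beta$. The operator
$(\Lam')^\#$ kills $\h$, and it sends $e_{\pm\beta}$ to
$a_\pm e_{\pm\beta}+b_\pm e_{\pm\sigma\beta}$ with $b_\pm\ne0$. Choose $x\in\h$
with $\beta(x)=0$ and $(\sigma\beta)(x)=1$. By \eqref{eq-sch},
\[
\tfrac12[\Lam',\Lam'](x,e_\beta,e_{-\beta})=b_+b_-\ne0,
\]
whereas $\phi(x,e_\beta,e_{-\beta})=0$. This is a contradiction.

{\it Types $B$, $C$, $E_7$.} Here $\Sigma=\{\al\}$, where $\al$ is the only
simple root with coefficient $1$ in $\theta$. It is long and orthogonal to
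$\theta$. Imitating the trigonometric $r$-matrices of \cite{BD}, put
\[
t=e_\theta\wedge e_\al,\qquad\Lam=\Lam_0+\tfrac12\,\theta\wedge\al+t.
\]
Let $h_0\in\h$ be the grading element. Then $\Lam_0-2dh_0$ is the standard
element for a positive system in which $-\theta$ is simple. So \eqref{eq-st}
gives $\ad_{e_\theta}\Lam_0=-e_\theta\wedge\theta-2de_\theta$, and therefore
\[
[t,\Lam_0]=t\wedge(\al-\theta)+2m(e_\al\ot e_\theta),\qquad
[t,\theta\wedge\al]=2t\wedge(\theta-\al),\qquad[t,t]=0.
\]
Thus $[\Lam,\Lam]=[\Lam_0,\Lam_0]+4m(e_\al\ot e_\theta)$ lies in the image of
$m$.

Suppose that $\Lam'=\Lam+dz\in\R(\g)$, and put $\gamma=\frac12(\theta+\al)$. By
Lemma \ref{le-lift}, the weights of $z$ are non-negative multiples of $\gamma$.
So $z=h+v$, where $h\in\h$ and $v$ has weight $\gamma$. Write
$\Lam'=\Lam_1+dv+t$, where
\[
\Lam_1=\tfrac12\,\theta\wedge\al+\sum_{\beta>0}c_\beta\,e_\beta\wedge e_{-\beta},
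\qquad c_\beta=1+\beta(h).
\]
We examine $[\Lam',\Lam']$ weight by weight.

In weight $\gamma$ we get $[\Lam_1,dv]=0$, so $(1\ot\ad_v)\Lam_1\in\ker m$ is
skew-symmetric. Its components in $\g\ot\h$ and $\h\ot\g$ are
$c_\gamma v\ot\gamma$ and $\frac12(\al-\theta)\ot v$. As $\gamma$ and
$\al-\theta$ are linearly independent, $v=0$.

In weight $2\gamma$ we now get
\[
0=[t,\Lam_1]=m\bigl((2+\theta(h))\,e_\al\ot e_\theta-\al(h)\,e_\theta\ot e_\al\bigr).
\]
Since $2\gamma$ is not a weight of $\ker m$, it follows that $\al(h)=0$ and
$\theta(h)=-2$.

In weight $0$, the form $[\Lam_1,\Lam_1]$ is invariant. For $x\in\h$ its value on
$(x,e_\beta,e_{-\beta})$ is $-2c_\beta^2\beta(x)$. Hence
$c_\beta^2=c_\al^2=1$, and $-h/2$ takes only the values $0$ and $1$ on positive
roots. It takes the value $1$ on $\theta$ and $0$ on $\al$. So a simple root
other than $\al$ has coefficient $1$ in $\theta$, a contradiction.

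{\it Projective spaces.} We claim that every $\Lam\in\R(\g)$ is killed by some
non-zero $x\in\g$. If $[\Lam,\Lam]\ne0$, the classification of \cite{BD} shows
that $\Lam$ is conjugate to a sum of an element of $\wedge^2\h$ and multiples of
terms $e_\beta\wedge e_{-\beta'}$, with $\beta$ and $\beta'$ of equal height.
Such a sum is killed by $\rho^\vee$.

If $[\Lam,\Lam]=0$ and $\Lam\ne0$, then $\Lam$ is inverse to a non-degenerate
$2$-cocycle $\omega$ on the subalgebra $\ff={\rm Im}\,\Lam^\#$. A unimodular Lie
algebra with such a cocycle is solvable \cite{Chu}, so $\ff\ne[\ff,\ff]$. Choose
$x\in\ff$ such that $\omega(x,\cdot)$ is a non-zero character of $\ff$. By
Cartan's formula $x$ kills $\omega$, and hence $\Lam$. This proves the claim.

So every element of $\lam(\R(\g))$ is preserved by a non-zero vector field. On
the other hand, for $l\ge2$ the Feigin--Odesskii Poisson structure $q_{l+1,1}$ on
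$\PP^l$ vanishes exactly on an elliptic normal curve, together with four points
if $l=3$; see \cite{FO} and \cite[\S8]{GP}. The identity component of its
stabilizer in $G$ is a connected linear algebraic group, so it acts trivially on
the curve. As the curve spans $\PP^l$, this group is trivial. Hence $q_{l+1,1}$
is exotic.
\end{proof}

\subsection{Proof of 1) $\Rightarrow$ 3) in Theorem \ref{th-main}}
The projection $\g_1\oplus\g_2\to\g_1$ maps $\R(\g_1\oplus\g_2)$ into $\R(\g_1)$.
So if $\pi$ is exotic on $X_1$, then $\pi\times0$ is exotic on $X_1\times X_2$.
By Propositions \ref{pr-ex1}, \ref{pr-ex2} and \ref{pr-ex3}, it remains to treat
$\PP^1\times Y$, where $Y$ is any irreducible flag variety. Let $\g'$ be the Lie
algebra of $Y$.

Choose non-zero $p,q\in\mathfrak{sl}_2$ with $[p,q]=q$, and a simple root $\al$
of $\g'$. Put
\[
a=e_\al+e_{-\al},\qquad t=p\wedge\al+q\wedge a,\qquad\Lam=t+\Lam_0,
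\]
where $\Lam_0$ is the standard element of $\g'$. By \eqref{eq-sch} and
\eqref{eq-st},
\[
[\Lam,\Lam]=[\Lam_0,\Lam_0]+2\,p\wedge q\wedge[\al,a].
\]
Since $\lam(p\wedge q)=0$, the bi-vector field $\lam(\Lam)$ is Poisson.

Any $\Lam'$ with $\lam(\Lam')=\lam(\Lam)$ has the form $\Lam_1+t+\Lam_2$, with
$\Lam_1\in\wedge^2\mathfrak{sl}_2$ and $\Lam_2\in\wedge^2\g'$. The component of
$\frac12[\Lam',\Lam']$ in $\wedge^2\mathfrak{sl}_2\ot\g'$ is
\[
p\wedge q\wedge[\al,a]-(\ad_p\Lam_1)\wedge\al-(\ad_q\Lam_1)\wedge a.
\]
It is non-zero, because $\al$, $a$ and $[\al,a]$ are linearly independent. So
$\Lam'\notin\R(\g)$, and $\lam(\Lam)$ is exotic. This completes the proof of
Theorem \ref{th-main}. \qed

\section{Primary examples}\label{sec-examples}

\subsection{Uniqueness of the mixed products}
Let $\g$ be simple, and let $r=\Lam+\kappa\Omega$ be a quasitriangular $r$-matrix
with $\kappa\ne0$. Let $\Delta:\g\to\g^n$ be the diagonal map, and let
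$\Omega_{jk}\in\g^n\ot\g^n$ be the copy of $\Omega$ with legs in the $j$'th and
$k$'th summands. By \cite[\S6]{LM}, the skew-symmetric part of $r^{(n)}$ is
\begin{equation}\label{eq-rn}
\Delta(\Lam)-\kappa\sum_{j<k}(\Omega_{jk}-\Omega_{kj}).
\end{equation}

\begin{corollary}
Let $X=G/P_1\times\cdots\times G/P_n$ have no exceptional factor. Then $X$ has
exactly $n!$ Poisson structures for which the diagonal action of $(\g,r)$ is a
Poisson action. They are defined by the images of $r^{(n)}$ under the
permutations of the summands of $\g^n$.
\end{corollary}

\begin{proof}
By Theorem \ref{th-main}, the Poisson structures on $X$ are the $-\lam(\Lam')$
with $\Lam'\in\R(\g^n)$. As $\lam$ is injective on $\wedge^2\g^n$, the diagonal
action is Poisson if and only if $\psi=\Lam'-\Delta(\Lam)$ is
$\Delta(\g)$-invariant. This means that $\psi=\kappa\sum_{j,k}c_{jk}\Omega_{jk}$
for a skew-symmetric matrix $(c_{jk})$.

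In that case $[\Lam',\Lam']=\Delta([\Lam,\Lam])+[\psi,\psi]$. For $x,y,z$ placed
in the summands $i,j,k$, formula \eqref{eq-sch} gives
\[
\tfrac12[\Lam',\Lam'](x,y,z)
=\kappa^2\,(c_{ji}c_{ki}+c_{kj}c_{ij}+c_{ik}c_{jk}-1)\,\phi(x,y,z).
\]
We have $\Lam'\in\R(\g^n)$ if and only if this vanishes whenever $i,j,k$ are not
all equal. For $i=j\ne k$ the condition says that $c_{ik}=\pm1$. For distinct
indices it then excludes exactly the case $c_{ij}=c_{jk}=c_{ki}$. So the
solutions are those for which the relation $c_{jk}=-1$ is a total order on
$\{1,\dots,n\}$. By \eqref{eq-rn}, they are the permutations of $r^{(n)}$.
\end{proof}

\begin{remark}
These $n!$ structures were constructed in \cite[Remark 6.4]{LM}, and they are
indexed by transitive arrays of signs in \cite{BGL}. The new assertion is that
there are no others.\hfill$\diamond$
\end{remark}

\subsection{Quotient Poisson structures}\label{subsec-quot}
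We return to the setting of \S\ref{subsec-intro}, with $(G,\pi_G)$ any connected
real or complex Poisson Lie group. Let $\lam_j$ and $\varsigma_j$ be the actions
of $\g$ and of $\fd=\g\oplus\g^*$ on $G/Q_j$ defined in \cite[\S7.1]{LM}. With
$\varsigma=(\varsigma_1,\dots,\varsigma_n)$, the first part of
\cite[Theorem 1.2]{LM} states that
\begin{equation}\label{eq-LM}
\pi_{Q_1,\dots,Q_n}=-\varsigma\bigl(r_\fd^{(n)}\bigr).
\end{equation}

\begin{proposition}\label{pr-quot}
1) Suppose that, for each $j$, the Lie bialgebra of $(G,\pi_G)$ has a
quasitriangular structure $r_j$ with ${\rm Im}(r_j^\#)\subset\q_j$. Define
$p=(p_1,\dots,p_n):\fd^n\to\g^n$ by $p_j(x+\xi)=x+r_j^\#(\xi)$. Then
$p(r_\fd^{(n)})$ is a quasitriangular $r$-matrix on $\g^n$, and it defines
$\pi_{Q_1,\dots,Q_n}$.

2) Conversely, suppose that every $\lam_j$ is injective and that
$\pi_{Q_1,\dots,Q_n}\in\lam(\g^n\ot\g^n)$. Then such an $r_j$ exists for every
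$j<n$.
\end{proposition}

\begin{proof}
1) Each $p_j$ is a surjective Lie algebra homomorphism \cite[\S2.3]{LM}, so $p$
maps quasitriangular $r$-matrices to quasitriangular $r$-matrices. By
\cite[Proposition 7.5]{LM}, $\varsigma_j=\lam_j\circ p_j$. Now apply
\eqref{eq-LM}.

2) Let $\{u_i\}$ and $\{\xi_i\}$ be dual bases of $\g$ and $\g^*$. By
\eqref{eq-LM}, the component of $\pi_{Q_1,\dots,Q_n}$ in $T(G/Q_j)\ot T(G/Q_n)$
is $\sum_i\varsigma_j(\xi_i)\ot\lam_n(u_i)$. The vector fields $\lam_n(u_i)$ are
linearly independent. So there is $r_j\in\g\ot\g$ with
$\varsigma_j(\xi)=\lam_j(r_j^\#\xi)$ for all $\xi\in\g^*$.

It follows that $\{\xi-r_j^\#\xi:\xi\in\g^*\}=\ker\varsigma_j$ is an ideal of
$\fd$. By Drinfeld's criterion \cite[Lemma 2.5]{LM}, this says that $r_j$ is a
quasitriangular structure. Finally, the dressing vector fields $\varsigma_j(\xi)$
vanish at $eQ_j$, so $r_j^\#\xi\in\q_j$.
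\end{proof}

When all the $Q_j$ and all the $r_j$ coincide, part 1) is the second part of
\cite[Theorem 1.2]{LM}. In general, $p(r_\fd^{(n)})$ belongs to the family of
$r$-matrices constructed in \cite{BGL}.

\begin{thebibliography}{99}

\bibitem{Al} D. \'Alvarez, {\it Lagrangian structures, $r$-matrices and Poisson
brackets}, arXiv:2611.22832.

\bibitem{BD} A. Belavin and V. Drinfeld, {\it Solutions of the classical
Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. {\bf 16}
(1982), 159--180.

\bibitem{BS} P. Belmans and M. Smirnov, {\it Hochschild cohomology of generalised
Grassmannians}, arXiv:1911.09414.

\bibitem{BGL} A. Berenstein, J. Greenstein and J.-R. Li, {\it Monomial
bialgebras}, arXiv:2602.02342.

\bibitem{Bott} R. Bott, {\it Homogeneous vector bundles}, Ann. of Math. {\bf 66}
(1957), 203--248.

\bibitem{Chu} B.-Y. Chu, {\it Symplectic homogeneous spaces}, Trans. Amer. Math.
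Soc. {\bf 197} (1974), 145--159.

\bibitem{Dem} M. Demazure, {\it Automorphismes et d\'eformations des
vari\'et\'es de Borel}, Invent. Math. {\bf 39} (1977), 179--186.

\bibitem{DKY} S. Deng, C. Kang and S. Yu, {\it Polyubles, Poisson homogeneous
spaces and multi-flag varieties}, arXiv:2210.00246.

\bibitem{FO} B. Feigin and A. Odesskii, {\it Vector bundles on an elliptic curve
and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser. 2, {\bf 185} (1998), 65--84.

\bibitem{GL} H. Garland and J. Lepowsky, {\it Lie algebra homology and the
Macdonald--Kac formulas}, Invent. Math. {\bf 34} (1976), 37--76.

\bibitem{GSSV} M. Gekhtman, M. Shapiro, A. Stolin and A. Vainshtein, {\it Poisson
structures compatible with the cluster algebra structure in Grassmannians},
arXiv:0909.0361.

\bibitem{GP} M. Gualtieri and B. Pym, {\it Poisson modules and degeneracy loci},
arXiv:1203.4293.

\bibitem{Ko} B. Kostant, {\it Eigenvalues of a Laplacian and commutative Lie
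subalgebras}, Topology {\bf 3} (1965), suppl. 2, 147--159.

\bibitem{LM} J.-H. Lu and V. Mouquin, {\it Mixed product Poisson structures
associated to Poisson Lie groups and Lie bialgebras}, arXiv:1504.06843.

\bibitem{LM2} J.-H. Lu and V. Mouquin, {\it On the $T$-leaves of some Poisson
structures related to products of flag varieties}, Adv. Math. {\bf 306} (2017),
1209--1261.

\bibitem{LMY} J.-H. Lu, V. Mouquin and S. Yu, {\it Configuration Poisson groupoids
of flags}, arXiv:2109.03724.

\bibitem{OV} A. Onishchik and E. Vinberg, {\it Lie groups and algebraic groups},
Springer, 1990.

\bibitem{Pym} B. Pym, {\it Constructions and classifications of projective Poisson
varieties}, arXiv:1701.08852.

\bibitem{VX} K. Vilonen and T. Xue, {\it The null-cone and cohomology of vector
bundles on flag varieties}, arXiv:1505.07619.

\bibitem{Za} S. Zakrzewski, {\it Quantum Poincar\'e group related to the
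$\kappa$-Poincar\'e algebra}, J. Phys. A {\bf 27} (1994), 2075--2082.

\end{thebibliography}
\end{document}
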